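# Tropical planarity is NP-complete, and regular lattice triangulations are exponentially rare

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is NP-complete to decide whether a graph is the skeleton of a smooth tropical plane curve. We show that non-regular unimodular triangulations produce skeletons that no smooth tropical plane curve has, answering a question of Coles, Dutta, Jiang, Morrison and Scharf. We also prove that only an exponentially small fraction of the unimodular triangulations of an $m\times n$ rectangle are regular when $m,n\ge3$, answering a question of Kaibel and Ziegler.

## 1. Introduction

A *polygon* is a convex lattice polygon, and all *triangulations* of lattice regions are unimodular. Area is normalized so that a unimodular triangle has area 1. The *skeleton* of a triangulation is its dual graph, with leaves repeatedly deleted and 2-valent vertices smoothed. Smooth tropical plane curves are dual to regular triangulations of polygons, and their skeletons are called *tropically planar*.

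**Previous results.** Tropically planar graphs were enumerated up to genus 5 in [BJMS] and up to genus 7 in [CDJMS]. Forbidden patterns were found in [CDMY, M, CDJMS]. Joswig and Tewari [JT] characterized the class by forbidden patterns up to genus 5, and Tewari [T] extended this to genus 6. In general genus, the only known test has been exhaustive search [MT].

The paper [CDJMS] raises the problem of finding a usable criterion, and asks whether non-regular triangulations give any new skeletons. It also points to numerical evidence that regular triangulations are rare. That evidence is due to Kaibel and Ziegler [KZ], who asked whether most triangulations of a large rectangle are non-regular. To my knowledge all three questions have remained open.

**Theorem A.** *Deciding tropical planarity is NP-complete, even for 3-connected trivalent planar graphs. More precisely, from a 3-CNF formula one can construct in polynomial time such a graph $G$ with the following properties.*

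- *If the formula is satisfiable, then $G$ is tropically planar.*
- *Otherwise $G$ is not the skeleton of any triangulation of a polygon, regular or not.*

Thus, unless NP = coNP, no family of obstructions verifiable in polynomial time characterizes tropically planar graphs. It also follows that the tropical crossing number of [CM] is NP-hard to compute, even for planar graphs.

**Theorem B.** *There is a triangulation of a polygon whose skeleton is 3-connected and is not tropically planar.*

Let $f(P)$ and $f^{\rm reg}(P)$ count the triangulations and the regular triangulations of $P$.

**Theorem C.** *There is $\delta>0$ such that every polygon $P$ of sufficiently large area $N$ satisfies*
$$f^{\rm reg}(P)\le 2^{-\delta N}f(P)+2^{1.03N}.$$
*Consequently there is $\delta'>0$ such that $f^{\rm reg}(P)\le 2^{-\delta' N}f(P)$ whenever $P$ is an $m\times n$ rectangle with $m,n\ge3$, or the triangle $d\Delta=\operatorname{conv}\{(0,0),(d,0),(0,d)\}$ with $d\ge4$.*

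These ranges of $m,n,d$ are best possible. Theorems A and B use no machine computation. Theorem C uses growth rates computed by Orevkov [O].

## 2. Preliminaries

A *lattice map* is an affine automorphism of $\mathbb Z^2$, and a *copy* is an image under a lattice map. Any set of non-crossing primitive segments in a lattice region extends to a triangulation.

A function $h$ on the lattice points extends to an affine function $h_\sigma$ on each triangle $\sigma$. Its *bend* at the edge between $\sigma$ and $\sigma'$ is $h(v)-h_\sigma(v)$, where $v$ is the third vertex of $\sigma'$. A *lifting* is a function with all bends positive. A triangulation of a polygon is regular exactly when it has a lifting. A lifting has positive second differences along every side.

We use two facts from [KZ, Lemma 3.3 and Proposition 3.4].

- **(R1)** In a triangulated trapezoid of height 1, every strictly convex function on one of the parallel sides extends to a lifting.
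- **(R2)** Every triangulation of a $2\times n$ rectangle is regular. By extension and restriction, the same holds for every polygon of lattice width at most 2.

The next lemma is the classical whirlpool obstruction.

**Lemma 1.** *Let the triangle $abc$ lie in the interior of the triangle $ABC$, with $B-A=\lambda(b-a)$ and $C-B=\lambda(c-b)$ for some $\lambda>0$. No regular triangulation has all of $Ab$, $Bc$, $Ca$ as edges.*

*Proof.* The edge $Ab$ crosses the segment $Ba$ at $(A+\lambda b)/(1+\lambda)$. So a lifting satisfies $h(A)+\lambda h(b)<h(B)+\lambda h(a)$. The three cyclic versions of this inequality sum to $0<0$. ∎

A *realization* of an abstract oriented triangulated disc is an orientation-preserving embedding in $\mathbb R^2$ that maps each triangle affinely onto a unimodular triangle. A triangulated lattice region is *rigid* if all its realizations are lattice maps.

Call a triangulated disc $K$ with at least three interior vertices *collared* if:

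- no interior edge joins two boundary vertices, and
- the boundary neighbours of each interior vertex form a proper, possibly empty, arc of its link.

Contract $\partial K$ to a point, and collapse each triangle that has a boundary edge. The result is a simplicial sphere $S(K)$. Its dual graph $G(K)$ is trivalent, planar and 3-connected. If $K$ is a triangulation of a polygon, then $G(K)$ is its skeleton.

**Lemma 2.** *Suppose $G(K)$ is the skeleton of a triangulation $T$ of a polygon. Then for some vertex $s$, the complement of the open star of $s$ in $S(K)$ has a realization by triangles of $T$, or of its mirror image.*

*Proof.* The bounded faces of the skeleton correspond to the interior vertices of $T$. A skeleton vertex incident with three bounded faces is a triangle of $T$ with the corresponding three corners. By Whitney's theorem, $G(K)$ has a unique embedding in the sphere, so its faces are the vertices of $S(K)$. Take $s$ to be the unbounded face. ∎

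## 3. A rigid square

Let $p$ be an interior vertex of a triangulated lattice region. Suppose $p$ is surrounded by $k$ subdiscs, called *sectors*, separated by edges with vectors $r_1,\dots,r_k$ in cyclic order. Put $D_{ij}=\det(r_i,r_j)$, and assume all $D_{i,i+1}\neq0$.

**Lemma 3.** *A realization that is affine on each sector is affine on their union in either of the following cases:*

1. *$k=3$;*
2. *$k=4$, $D_{13}D_{24}\ne0$, and $D_{13}$ is the only integer divisor of $D_{13}D_{24}$ in its residue class modulo $D_{12}D_{23}$.*

*Proof.* The realization preserves each $D_{i,i+1}$. The lattice maps on the two sides of $r_i$ differ by a shear $z\mapsto z+t_i\det(r_i,z)r_i$ with $t_i\in\mathbb Z$. This changes $D_{i-1,i+1}$ by $t_iD_{i-1,i}D_{i,i+1}$. If $k=3$, all $t_i$ therefore vanish.

If $k=4$, the product $D_{13}D_{24}=D_{12}D_{34}-D_{23}D_{41}$ is preserved. The hypothesis forces $t_2=0$, and case 1 applies. ∎

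A *spike* is a copy of the triangle with vertices $(0,1)$, $(-1,-1)$ and *tip* $(m,0)$. It is triangulated by the path $(0,0),(1,0),\dots,(m,0)$ and all edges from this path to the other two vertices. Spikes are rigid, by induction on $m$ and Lemma 3(1) at $(m-1,0)$.

We now triangulate $[0,7]^2$. Put
$$w_0=(0,0),\qquad a_0=(1,1),\qquad v_0=(2,1),\qquad o_0=(4,2).$$
Let $w_i,a_i,v_i,o_i$, for $i$ modulo 4, be their images under powers of $(x,y)\mapsto(7-y,x)$. Divide the square into the triangles $E_i=w_iw_{i+1}o_i$, the triangles $\Gamma_i=w_io_io_{i-1}$, and the central square $o_0o_1o_2o_3$. Refine these as follows.

- Cut the central square along $o_1o_3$ into two spikes.
- Cut $\Gamma_i$ into the spike $a_io_io_{i-1}$ and the unimodular triangles $a_io_{i-1}w_i$, $a_iw_iv_i$, $a_iv_io_i$.
- Cut $E_i$ into the spike $v_iw_{i+1}o_i$ and the fan $F_i$ of seven triangles joining $v_i$ to the side $w_iw_{i+1}$.

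A copy of this triangulated square is a *brick*.

**Proposition 4.** *A brick is rigid. It has a lifting with any prescribed positive second differences along its four sides.*

*Proof.* Let $\varphi$ be a realization. At $a_0$, the four pieces of $\Gamma_0$ are separated by the vectors $(3,1),(1,2),(-1,-1),(1,0)$. Here $D_{12}D_{23}=5$ and $D_{13}=D_{24}=-2$. The only divisor of 4 congruent to $-2$ modulo 5 is $-2$. So $\varphi$ is affine on $\Gamma_0$, and $v_0$ remains the midpoint of $w_0o_0$.

Normalize $\varphi$ to be the identity on the spike $v_0w_1o_0$. Then it also fixes $w_0$. The seven triangles of $F_0$ divide the cone at $v_0$ spanned by $(-2,-1)$ and $(5,-1)$ into unimodular cones. All their generators have negative second coordinate, so each of the eight vectors $(j,-1)$ with $-2\le j\le5$ must be a generator. Hence $\varphi$ is the identity on $E_0$. By symmetry it is affine on every $E_i$ and $\Gamma_i$.

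At $o_0$ the sectors are a central spike, $\Gamma_0$, $E_0$ and $\Gamma_1$. They are separated by $(1,2),(-2,1),(-2,-1),(3,-2)$. Now $D_{12}D_{23}=20$, $D_{13}=3$ and $D_{24}=1$, so $\varphi$ is affine on their union. The same holds at $o_2$. Lemma 3(1) at $o_1$ and $o_3$ then shows that $\varphi$ is affine everywhere.

For the lifting, give the $w_i$ height 0 and the $o_i$ height $-1$. This induces the subdivision into the $E_i$, the $\Gamma_i$ and the central square. Successively lower points slightly below the current graph: first $o_1$, then the $a_i$, then the $v_i$, then the interior points of each spike, starting nearest its tip.

The resulting function vanishes on the boundary. Its bends are zero inside the fans $F_i$ and positive elsewhere. Add a large multiple of it to any function with the prescribed second differences. The bends inside the fans are exactly those second differences, so the sum is a lifting. ∎

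**Proof of Theorem B.** Let $A,B,C=(0,0),(4,0),(0,4)$ and $a,b,c=(1,1),(2,1),(1,2)$. Triangulate $ABC$ by drawing the triangle $abc$ and joining $b$, $c$, $a$ to all lattice points of $AB$, $BC$, $CA$ respectively.

Attach a brick on $[0,7]\times[-7,0]$, together with its images under the lattice map that permutes $A,B,C$ cyclically. The three bricks have disjoint interiors. Extend two disjoint translates of this configuration to a collared triangulation $K$ of a large square.

Let $T$ be any triangulation with skeleton $G(K)$. By Lemma 2 it contains a realization of one of the two configurations. The bricks keep the sides of $ABC$ straight, with lattice length 4, and the enclosed area is 16. After a lattice map we may therefore assume that the boundary of $ABC$ is fixed.

The three inner vertices are then permuted. The one joined to all of $AB$ is at lattice distance 1 from it, so it lies at $a$ or $b$. The same holds cyclically for the other sides. Thus $T$ contains either $Ab,Bc,Ca$ or $Ba,Cb,Ac$. By Lemma 1, $T$ is not regular. ∎

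## 4. Proof of Theorem A

A polygon with $g\ge1$ interior lattice points has $O(g)$ lattice points [S]. After one triangle is moved to $\Delta$, all coordinates are bounded by the area. Regularity is a linear programming problem. So a triangulation together with a graph isomorphism is a certificate, and the problem lies in NP.

For hardness, we represent each literal occurrence by a column of vertices that can slide by one step between two walls of bricks. An area count modulo 4 forces some column in each clause to slide. A pair of wedges prevents two contradictory columns from both sliding.

### 4.1 Ladders and plugs

A *ladder* of length $\ell$ has two *walls* $L_0,\dots,L_\ell$ and $R_0,\dots,R_\ell$, and a *spine* $t_{-1},t_0,\dots,t_\ell$. For $Z\in\{L,R\}$ its triangles are
$$t_{j-1}t_jZ_j\quad(0\le j\le\ell),\qquad t_jZ_jZ_{j+1}\quad(0\le j<\ell).$$
To insert a *gate* at $c$, flip both edges $t_{c-1}Z_c$, replacing them by $t_cZ_{c-1}$.

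A *plug* is a horizontally sheared translate of the following triangulation of $[0,7]\times[-1,1]$. Cut every unit square along its diagonal of slope 1. Then flip the first and last edges of the middle row, creating the edges $(0,-1)(1,1)$ and $(6,-1)(7,1)$.

### 4.2 The graph

Take a formula with three literal occurrences in each clause and at least one complementary pair. Replace it by the conjunction of three copies on disjoint variables. Number the occurrences $1,\dots,n$, copy by copy and clause by clause. A *conflict* is a pair $a<b$ of complementary occurrences. Let there be $m$ conflicts, and put $H=14m$.

We arrange *tiles* in horizontal bands. The width of a parallelogram means the length of its horizontal sides.

1. The band $-10\le y\le-9$ consists of $2n$ rectangles of width 7, covering $0\le x\le14n$. Fix any triangulations of them.

2. The band $-9\le y\le-2$ consists of $2n$ bricks.

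3. The band $-2\le y\le0$ contains $n$ triangles, called *junctions*, with vertices
$$A_i=(16i-9,0),\qquad C_i=(16i-7,0),\qquad B_i=(14i-7,-2).$$
Each junction has its own parallelogram of width 7 on either side. Of the six parallelograms belonging to a clause, the first and last are plugs. The other four are *channels*.

4. For $0\le j<m$, the $j$th conflict $(a,b)$ occupies the *double band* $14j\le y\le14j+14$. Its *conflict line* $y=14j+7$ divides it into two bands. Each consists of $n$ triples (brick, channel, brick) of parallelograms of widths $7,2,7$, with one triangular *wedge* inserted after the $a$th triple. The two wedges share a side of length 7 on the conflict line. Each is a copy of $7\Delta$, triangulated by the lines $x,y,x+y\in\mathbb Z$.

   There are two ways to draw a double band. In one, the tiles left of the wedges are rectangles, while those on the right have side directions $(1,1)$ below the conflict line and $(-1,1)$ above it. In the other, the tiles on the right are rectangles, while those on the left have side directions $(-1,1)$ and then $(1,1)$. The two drawings differ by a shear in each band, and they agree at the top and bottom.

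5. The band $H\le y\le H+2$ has a vertical left side and consists of $n$ triples (plug, cap, plug). A *cap* is a triangle whose base is the top of a channel and whose apex is on $y=H+2$.

Schematically, one clause and one double band look like this.

```
plug  cap      plug      plug  cap      plug   plug  cap      plug
brick channel  brick /\  brick channel  brick  brick channel  brick
brick channel  brick \/  brick channel  brick  brick channel  brick
plug  junction chan.     chan. junction chan.  chan. junction plug
brick          brick     brick          brick  brick          brick
```

Next add *margins*: extend each integer row $y$ at both ends by $2+n(y+10)(H+2-y)$ units. The slopes $dx/dy$ of the original left and right boundaries jump by at most $2n$, so the result is convex.

Triangulate each height-one strip of each margin in a fixed combinatorial way, so that its two outermost horizontal edges span a parallelogram. In the lowest and highest strips, use the diagonal through the corner of the polygon. The part of a margin within one band counts as a tile.

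Finally we fill the channels, junctions and caps *combinatorially*. Give each junction and each cap one new vertex, its *hub*.

- For each $i$, the $i$th channels of the double bands together carry a *vertical ladder* of length $H$. Its walls are their left and right sides. Its spine runs from the hub $t_{-1}$ of junction $i$ to the hub $t_H$ of cap $i$.
- For the $j$th conflict $(a,b)$, ladders $a$ and $b$ receive gates at $14j+7$.
- The two channels between consecutive junctions of a clause carry a *horizontal ladder* of length 14. Its walls lie on $y=0$ and $y=-2$, and its spine joins the two hubs.
- If a junction or cap with hub $q$ shares a side $XY$ with a plug, add the triangles $qXM$ and $qMY$. Here $M$ is the plug's vertex between $X$ and $Y$.

This defines an abstract collared disc $K$ of polynomial size, independent of the choice of drawings. Put $G=G(K)$.

### 4.3 A triangulation gives a satisfying assignment

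Suppose $G$ is the skeleton of a triangulation. The tiles of the first and third copies of the formula have no common vertex. By Lemma 2, the bricks, ladders, wedges, junctions and lower plugs of one copy are all realized. We work in that copy and identify vertices with their images. Every brick is placed by a lattice map.

**Walls are parallel.** In a channel both walls are brick sides. They are therefore straight, with primitive step vectors $\beta$ and $\beta'$. Take two consecutive spine vertices in the channel, away from any gate. Both lie at lattice distance 1 from each wall, on its inner side. Their primitive difference is thus parallel to both walls, and orientation shows that it equals both $\beta$ and $\beta'$. With $L$ the left wall, we get
$$\det(R_j-L_j,\beta)=2,\qquad \det(t-L_j,\beta)=1 \tag{1}$$
for every spine vertex $t$ that forms a triangle with a wall edge of this channel. In particular, $R_j-L_j$ is constant along each ladder.

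**The short sides of a lower plug are straight.** Its long sides are brick sides. The same argument, applied to its vertices $(1,0)$ and $(2,0)$, shows that they are parallel at distance 2. Normalize so that the upper side is fixed and the lower side lies on $y=-1$. Then $(0,-1)$ goes to some $(u,-1)$, and $(0,0)$ goes to some $(v,0)$. Their triangle with $(1,1)$ has area $1+u-2v=1$. So $(v,0)$ is the midpoint of $(u,-1)$ and $(0,1)$. The other end is symmetric.

**Active ladders.** For a vertical ladder put $e_j=\det(R_j-L_j,\,t_j-L_j)$. For $j$ a multiple of 7, the disc between the paths $L_jt_jR_j$ and $L_{j+7}t_{j+7}R_{j+7}$ has 28 triangles. By (1), its area is $28-e_j+e_{j+7}$. So $e_j$ takes the same value at all multiples of 7. Call the ladder *active* if this value is nonzero. If the ladder is inactive, (1) shows that $t_0$ is the midpoint of $L_0R_0$.

**Conflicting ladders are not both active.** At a gate $c$, the vertex $t_c$ forms triangles with wall edges on both sides of the conflict line. So (1) holds with $j=c$ and $t=t_c$ for the step vectors both below and above the line. If the ladder is active, then $R_c-L_c$ and $t_c-L_c$ are independent, and the two step vectors are equal.

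Step vectors pass unchanged across bricks and channels. If both ladders of a conflict were active, the left and right boundaries of the pair of wedges would both be straight. They have the same endpoints, which contradicts injectivity.

**Every clause has an active ladder.** Suppose not, and number the junctions of the clause $1,2,3$. Consider the disc formed by its two horizontal ladders and the stars of its three junction hubs. It has $2\cdot58+10=126$ triangles.

By inactivity, its boundary passes through the midpoint of each $A_iC_i$. Because of the plugs, it passes through the midpoints of $A_1B_1$ and $C_3B_3$. Its area is therefore $4\cdot28$, from the four channels, plus the signed areas of the three triangles $A_iB_iC_i$.

The vectors $A_1-B_1$ and $A_i-C_i$ lie in $2\mathbb Z^2$, and $A_{i+1}-B_{i+1}=C_i-B_i$. By induction, all sides of the three triangles lie in $2\mathbb Z^2$. So the total area is divisible by 4, whereas 126 is not.

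Setting the active literals true now gives a satisfying assignment.

### 4.4 A satisfying assignment gives a triangulation

Choose one true occurrence in each clause, and call its ladder and junction active. Draw each double band so that the active ladder of its conflict, if there is one, lies on the rectangular side.

In a ladder, let $M_j$ be the midpoint of $L_jR_j$, which is a lattice point. The spine has two positions:

- *back*, with $t_j=M_j$ for $0\le j\le\ell$;
- *forward*, with $t_{j-1}=M_j$ for $0\le j\le\ell$.

Each position places exactly one of the two hubs. Without gates, each triangulates the channels by diagonals of unit parallelograms.

In the back position, a gate only changes two of these diagonals. In the forward position, it replaces $M_cZ_c$ by $M_{c+1}Z_{c-1}$. When the walls are straight at $c$, this is a flip in a unimodular parallelogram.

Put active vertical ladders forward and inactive ones back. Position the horizontal ladders so that each inactive junction has its hub on the side facing the active junction of its clause. Every junction hub is then placed exactly once.

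Each junction, and each cap of an inactive ladder, is a copy of $2\Delta$ with its hub at the midpoint of a side. It is triangulated by joining the hub to its other lattice points. The two remaining triangles at the hub lie in the adjacent channel.

For an active ladder, replace the cap by a parallelogram of width 2, shearing the tiles to its right in the top band to make room. Place the hub at its centre and join it to all eight boundary points. This replaces the apex of the cap by a path of three boundary vertices, so it does not change $S(K)$.

We obtain a triangulation $T$ of a polygon with skeleton $G$.

### 4.5 This triangulation is regular

Merge the two channels at each gate of an active ladder into one $2\times14$ tile. There is at most one merged tile in each double band. Every tile is now a convex union of triangles of $T$. We build a lifting in four steps, each preserving the inequalities already obtained.

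**Step 1: edges inside tiles.** Choose liftings of the tiles whose second differences agree along shared sides, in the following order.

- Channels, junctions and caps are regular by (R2). They meet each other along sides of lattice length 2, and their adjacency graph is a forest. Rescale their liftings to match.
- Lift the bottom rectangles arbitrarily, and lift the margins strip by strip using (R1).
- Lift each wedge by $x^2+xy+y^2$ in the coordinates of $7\Delta$. All its second differences equal 2.
- The two flipped edges cut a plug into three polygons. Their liftings can be scaled independently and glued along these primitive edges. So a plug can match any positive second differences on its two short sides.
- Lift the bricks last, using Proposition 4.

Now assemble the tiles band by band. In each band, start from the merged tile if there is one, and otherwise from any tile, and work outwards. Each new tile meets the earlier ones in at most two adjacent sides. Adding an affine function therefore makes its lifting agree with theirs. The resulting function has positive bends inside all tiles.

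**Step 2: conflict lines.** For a conflict line $y=c$, let $\theta_c=\max(0,y-c)$ on the lattice points. If an active ladder has a gate at $c$, decrease $\theta_c$ by 1 at its vertices $t_c,\dots,t_H$.

We check that $\theta_c$ is convex on each tile. Let $u$ be the signed horizontal distance from the centre line of that ladder and its cap. Then $\theta_c$ equals

- $\max(0,\ y-c-1+|u|)$ on the merged tile at $c$;
- $y-c-1+|u|$ on the higher channels of the ladder;
- $y-c-1+\max(|u|,\ y-H-1)$ on its cap.

These functions break only along edges of $T$. On all other tiles, $\theta_c$ is affine.

Moreover, $\theta_c$ has positive bend at every edge on $y=c$, and zero bend on lower conflict lines. Add sufficiently large multiples of the $\theta_c$, in increasing order of $c$.

**Step 3: non-horizontal tile sides.** Each such side in the interior of the polygon extends to a path $x=\gamma(y)$ of tile sides from bottom to top. Put $F(y)=|\gamma(y)-\gamma(14j)|$ on the $j$th double band, and $F=0$ elsewhere. The function
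$$\omega=|x-\gamma(y)|-F(y)$$
is continuous and has positive bends along the path.

In a double band, the path is either vertical or bulges away from the rectangular tiles. There $\omega$ is an affine function plus $2\max(0,\pm(x-\gamma(y)))$, with the plus sign when the rectangles are on the left. Hence $\omega$ is convex on each double band and affine on each tile. Add large multiples of these functions.

**Step 4: the other band boundaries.** Each remaining line $y=y_0$ between bands is a union of edges of $T$. Add large multiples of $|y-y_0|$.

All bends are now positive. This proves Theorem A. ∎

## 5. Proof of Theorem C

Let $W=\operatorname{conv}\{(0,0),(6,0),(0,3)\}$. Lemma 1 applies to $W$ with inner triangle $(1,1),(3,1),(1,2)$. The three segments in that lemma are primitive and do not cross. Fix a triangulation $W^*$ of $W$ containing them. No regular triangulation contains a copy of $W^*$.

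We show that a triangulation either admits many independent local insertions of $W^*$, or consists mostly of thin pieces. Triangulations of the second kind are too few to matter.

Write $f(m,n)$ for the number of triangulations of the $m\times n$ rectangle. We use the following known results. All constants in $O(\cdot)$ are absolute unless stated otherwise.

- **[O]** We have $\lim_n f(2,n)^{1/n}=\alpha:=(611+\sqrt{73})/36$, so $2<\alpha^{1/4}<2^{1.027}$. For $m=3,4,5$ we have $\lim_n\frac{1}{mn}\log_2f(m,n)>2.08$.
- **[ACNS]** Any $s$ points in the plane support at most $2^{O(s)}$ plane straight-line graphs.
- **[LT]** In a planar graph with $N$ vertices and maximum degree 3, one can delete at most $\varepsilon N$ edges so that all components have $O(\varepsilon^{-2})$ vertices.
- **[A]** A polygon of area $N$ has $O(N^{1/3})$ corners.
- **[F, §2.5]** A complete unimodular fan in the plane with at least four rays arises from one with four rays by repeatedly inserting the sum of two adjacent generators.

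Fix a small $\varepsilon>0$. Let $T$ triangulate a polygon $P$ whose area $N$ is large in terms of $\varepsilon$. Distances between triangles are measured in the dual graph.

### 5.1 Cutting into clusters

**Lemma 5.** *There is a plane straight-line graph $\Lambda\supset\partial P$ with $O(\varepsilon N)$ vertices and edges, whose edges are unions of edges of $T$, with the following property. Each closed bounded face, called a* cluster, *consists of at most $L=O(\varepsilon^{-2})$ triangles, and its convex hull has at most $C=C(\varepsilon)$ lattice points.*

*Proof.* For an interior edge $pq$ with opposite vertices $u,v$, define the integer $\nu(p,q)$ by
$$u+v-2p=\nu(p,q)(q-p).$$
Since $\nu(p,q)+\nu(q,p)=2$, the number $k(pq)=|\nu(p,q)-1|$ depends only on the edge.

Put $D=\lceil1/\varepsilon\rceil$, and consider an interior vertex of degree at most $D$. In a fan with four rays, the values of $\nu$ are $0,a,0,-a$, and the rays with values $\pm a$ are opposite. An insertion creates a ray with value 1 and raises the values of its two neighbours by 1. So all edges at the vertex have $k\le D$, except possibly two opposite edges whose values of $k$ differ by at most $2D$. At a vertex of degree 3, all edges have $k=2$.

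At a boundary vertex that is not a corner, the half-plane fan arises by insertions from one with three rays. If the degree is at most $D$, all interior edges there have $k\le D$.

By pigeonhole, choose $\kappa$ with $D\le\kappa=O(D^2)$ such that at most $\varepsilon N$ edges satisfy $|k-\kappa|\le2D$. Call these edges borderline. Cut along $\partial P$, along all edges with $k>\kappa$, and along the edges obtained by applying [LT] to the dual graph.

Call a vertex special if it is a corner of $P$, has degree greater than $D$, or is an endpoint of a borderline edge or of an edge from [LT]. There are $O(\varepsilon N)$ special vertices. Every other vertex lies on no cut edge or on exactly two opposite ones. So the cut edges form a plane straight-line graph $\Lambda$ on the special vertices. By planarity it has $O(\varepsilon N)$ edges.

A cluster has at most $L$ triangles and is connected through edges with $k\le\kappa$. Given a triangle, the value of $\nu$ on an edge determines the adjacent triangle. So clusters have boundedly many shapes up to lattice maps, which gives $C$. ∎

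**Lemma 6.** *There is $R=R(\varepsilon)$ with the following property. After discarding clusters of total area at most $\varepsilon N$, the convex hull of each remaining cluster is covered by triangles within distance $R$ of that cluster.*

*Proof.* Fix a direction of irrational slope. At each vertex, mark the at most two triangles that the line in this direction enters from that vertex. Any fan of triangles at the vertex with total angle greater than $\pi$ contains a triangle marked there.

Set $R_0=0$ and $R_{i+1}=R_i+D_i$ for $0\le i<C$, with $D_i$ chosen as follows. Discard every cluster within distance $R_i$ of a triangle marked at a vertex of degree greater than $D_i$. There are $O(N/D_i)$ such vertices, so the discarded area is $O(L\,3^{R_i}N/D_i)$. Choose $D_i$ large enough that this is at most $\varepsilon N/C$.

Let $B$ be a remaining cluster, and put $X=\operatorname{conv}B$. Starting with $U_0=B$, we construct unions $U_i$ of triangles within distance $R_i$ of $B$, such that $O_i=\operatorname{int}U_i\cap\operatorname{int}X$ is connected.

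Suppose $O_i$ has no boundary angle greater than $\pi$. Then its intrinsic shortest paths are straight, so its closure is convex. That closure contains $B$, and hence $U_i\supset X$.

Otherwise, such an angle occurs at a lattice point $v\in\operatorname{int}X$. Then $U_i$ contains a triangle marked at $v$. Since $B$ was not discarded, $v$ has degree at most $D_i$. Add the star of $v$ to obtain $U_{i+1}$.

Each step makes a new lattice point of $X$ interior to the union. So the process stops within $C$ steps, and we may take $R=R_C$. ∎

### 5.2 Thin clusters have few triangulations

**Lemma 7.** *Let $B$ be a cluster of area $n$ whose boundary is covered by $b$ segments. If $\operatorname{conv}B$ contains no copy of $W$, then*
$$f(B)\le(2n)^{O(b)}\alpha^{n/4}.$$

*Proof.* The cluster has at most $n+2$ lattice points. If $X=\operatorname{conv}B$ has at most $10^4$ lattice points, the bound is trivial. Otherwise two of them are congruent modulo 100. So $X$ contains a lattice segment of length 100, which we place on $y=0$.

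A row of nine consecutive lattice points and a lattice point three rows away span a triangle containing a copy of $W$. Indeed, choose a base of length 6 whose left end has the same $x$-coordinate as the apex modulo 3. So this configuration does not occur in $X$.

If $X$ had a vertex at height at least 3, convexity would give a lattice point of $X$ at height exactly 3. Hence $X\subset\{|y|\le2\}$. If $X$ reached both $y=2$ and $y=-2$, then row 1 and a vertex on row $-2$ would give the forbidden configuration. Two cases remain.

**Case 1: $X$ has height 3.** Each of its two outer rows then has at most eight lattice points. A triangulation of $B$ has $O(1)$ triangles with two or more vertices on the outer rows. Specify and remove these, at a cost of $(2n)^{O(1)}$ choices.

Each remaining triangle that crosses a row has its vertices on three consecutive rows. It has exactly one edge of height 2, and it is determined by that edge and a choice of side. If the edge lies on the boundary of the remaining region, the triangle is forced, and we remove it too.

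The other edges of height 2 are diagonals of parallelograms with disjoint interiors. Flip them all to horizontal edges. Every triangle now lies in one of three strips of height 1. Let the middle strip contain area $n_1$ and the outer strips area $n_2$.

The middle part has at most $2^{n_1}$ triangulations. In the outer strips every triangle has its base on the inner row, so these parts are fans determined by the region. The flipped edges are specified by a subset of the $n_2$ outer triangles. Hence $f(B)\le(2n)^{O(1)}2^n$.

**Case 2: $X$ lies in a strip of height 2.** First, every trapezoid $Z$ of height 1 or 2, triangles included, satisfies
$$f(Z)\le\alpha^{\operatorname{area}(Z)/4}. \tag{2}$$
For height 1 this follows from $f(Z)\le2^{\operatorname{area}(Z)}$. For height 2, lay $2k$ copies of $Z$ side by side, alternately rotated by $\pi$. They fit in a $2\times\ell$ rectangle with $\ell=k\operatorname{area}(Z)/2+O_Z(1)$. Thus $f(Z)^{2k}\le f(2,\ell)$, and letting $k\to\infty$ gives (2).

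Given a triangulation of $B$, its edges of height 2 cut the strip into sections. A section not contained in $B$ contains a non-horizontal boundary edge of $B$. There are at most $2b$ such edges, hence $O(b)$ such sections. The other sections merge into $O(b)$ trapezoids of height 2.

In a section not contained in $B$, remove the at most two triangles adjacent to edges of height 2. The remaining triangles form trapezoids of height 1. Each of these ends at a removed triangle or at a non-horizontal boundary edge.

So the triangulation splits into $O(b)$ trapezoids and single triangles. There are $(2n)^{O(b)}$ choices for these pieces, and (2) completes the proof. ∎

### 5.3 The count

For each $T$, fix the choices made in Lemmas 5 and 6. Call a cluster *fat* if its convex hull contains a copy of $W$. Call $T$ *rich* if its fat clusters have total area greater than $2\varepsilon N$.

**Triangulations that are not rich.** The vertex set of $\Lambda$ can be chosen in $2^{O(\varepsilon\log(1/\varepsilon))N}$ ways. By [ACNS], its edges can then be chosen in $2^{O(\varepsilon N)}$ ways. The graph $\Lambda$ determines the clusters.

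By [ACNS] again, the fat clusters can be triangulated in $2^{O(\varepsilon N)}$ ways. By Lemma 7, the other clusters can be triangulated in at most $(2L)^{O(\varepsilon N)}\alpha^{N/4}$ ways. The total is at most
$$2^{O(\varepsilon\log(1/\varepsilon))N}\alpha^{N/4}.$$
Fix $\varepsilon$ so small that this is at most $2^{1.03N}$. From now on, constants may depend on this $\varepsilon$.

**Rich regular triangulations.** We use a switching argument in the style of Kesten's pattern theorem [K]. Let $T$ be rich and regular. By Lemma 6, there are at least $\varepsilon N$ triangles whose dual ball of radius $R+L$ covers a copy of $W$. Balls have bounded size, so we can greedily fix $M=\lfloor\eta N\rfloor$ disjoint such balls, where $\eta>0$ is a constant.

Choose any $s$ of these balls. Retriangulate each of them, keeping its boundary, so that it contains a copy of $W^*$. Call the result $T'$.

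Since $T$ contains no copy of $W^*$, every copy in $T'$ uses a triangle in a modified ball. A triangle belongs to boundedly many copies of $W^*$, because a lattice map is determined by its restriction to one triangle. So $T'$ contains $O(s)$ copies.

We can recover $T$ and the chosen balls from $T'$ as follows. First select the $s$ inserted copies, in $2^{O(s)}$ ways. For each one, specify the modified region, which is an edge-connected set of boundedly many triangles containing that copy. Then specify the former triangulation of this region. Both steps have boundedly many options per copy.

Hence, for some constant $Q$, the number $r$ of rich regular triangulations satisfies
$$r\binom Ms\le Q^sf(P).$$
Take $s=\lfloor M/(2Q)\rfloor$. Since $\binom Ms\ge(M/s)^s\ge(2Q)^s$, we get $r\le2^{-s}f(P)\le2^{-\delta N}f(P)$ for a constant $\delta>0$. This proves the first inequality of Theorem C.

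**Rectangles and triangles.** Let $3\le m\le n$ with $n$ large. Cut the rectangle into strips of widths 3, 4 and 5. By [O],
$$f(m,n)\ge2^{2.08mn}=2^{1.04N}.$$
For large $d$, pack $d\Delta$ with $3\times n_0$ rectangles, where $n_0$ is large and fixed. This leaves area $O(d)$ uncovered, so again $f(d\Delta)\ge2^{1.04N}$. In both cases
$$f^{\rm reg}(P)/f(P)\le2^{-\delta N}+2^{-0.01N}.$$

Each of the finitely many remaining polygons has a non-regular triangulation, because the $3\times3$ square [KZ] and $4\Delta$ do. A sufficiently small $\delta'$ therefore covers all cases. ∎
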